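\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kum}{\operatorname{Kum}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Nm}{\operatorname{Nm}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\arraystretch}{1.2}

\begin{document}
\title[Brauer classes of order $19$ and $23$]
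{On K3 surfaces over $\Q$ with Brauer classes of order $19$ and $23$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each prime $p$ with $11 \le p \le 23$ there are infinitely many K3 surfaces over $\Q$ on which a transcendental Brauer class of order $p$ obstructs weak approximation. They come from rational points on the surface parametrising unordered pairs of $p$-congruent elliptic curves. For $p=19$ we prove that this is an elliptic surface of positive rank over $\Q$. For $p=23$ we identify it with a quintic surface, and find a suitable rational curve in one of its plane sections. We also obtain infinitely many pairs of geometrically non-isogenous $19$-congruent, and $23$-congruent, elliptic curves over fields of degree at most $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K3 surface over $\Q$. An element of the Brauer group $\Br X$ is {\em transcendental} if it remains non-zero over $\Qbar$. It {\em obstructs weak approximation} if it pairs non-trivially with some adelic point of $X$. The uniform boundedness conjectures discussed in \cite{VA} predict that only finitely many primes occur as the orders of transcendental classes, but they do not say which. This leads to two questions.
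\begin{enumerate}
\item Which primes $p$ are the order of a transcendental Brauer class on a K3 surface over $\Q$?
\item For which of these primes can the class be chosen to obstruct weak approximation?
\end{enumerate}

The case $p=2$ of (ii) is due to Wittenberg \cite{Wi}. Ieronymou and Skorobogatov \cite{IS} obtained $p=3$ and $p=5$ on diagonal quartic surfaces. Newton \cite{Ne}, and Alaa Tawfik and Newton \cite{AN}, studied the Kummer surfaces of products of elliptic curves with complex multiplication, and reached $p=7$. We know of no earlier answer to (ii) for a larger prime.

More is known about (i). Two elliptic curves are {\em $p$-congruent} if there is a Galois equivariant isomorphism between their groups of $p$-torsion points. By work of Skorobogatov and Zarhin \cite{SZ}, if $p$ is odd and $E$ and $E'$ are $p$-congruent, but not geometrically isogenous, then $\Kum(E \times E')$ has a transcendental class of order $p$. Over $\Q$ there are infinitely many such pairs for $p = 11$ \cite{KR} and $p=13$ \cite{F13}, and isolated examples for $p=17$ \cite{CF,F17}. None is known for $p>17$, and a strong form of the Frey--Mazur conjecture says that there are none; see \cite{CF}.

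In this paper we answer both questions positively for all the remaining primes $p \le 23$. To get past $17$ we use that the K3 surface depends only on the {\em unordered} pair $\{E,E'\}$. It is therefore enough to find rational points on the quotient $W(p)$ of the surface parametrising $p$-congruent pairs by the involution exchanging the two curves. Equations for such quotients were found by Kumar \cite{Ku} for $p = 11$, and by Fisher \cite{F13,F17} for $p=13$ and $17$. For $p=19$ and $23$ we work without equations, and use instead the configuration of modular curves on $W(p)$. This is Hirzebruch's method for Hilbert modular surfaces \cite{vdG}. It was applied to our surfaces by Hermann \cite{He}, Kani and Schanz \cite{KS} and Frengley \cite{Fr} in order to find their Kodaira dimensions, for which we claim no novelty. The modular curves themselves parametrise isogenous pairs, and give no Brauer classes. Our task is to use them to produce other curves with infinitely many rational points.

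The results are stated in Section~\ref{sec:res}. In Section~\ref{sec:br} we construct the K3 surfaces and evaluate their Brauer classes. In Section~\ref{sec:curves} we collect the intersection numbers we need on $W(p)$. The cases $p=19$ and $p=23$ are then treated in Sections~\ref{sec:19} and~\ref{sec:23}. All the calculations in these sections can be checked by hand. For a variety $X$ we write $\overline{X}$ for its base change to an algebraic closure.

\section{Statement of results}
\label{sec:res}

\subsection{Brauer classes and congruences}

\begin{Theorem}
\label{thm:main}
Let $p \in \{11,13,17,19,23\}$. There are infinitely many K3 surfaces $X$ over $\Q$, no two isomorphic over $\Qbar$, with the following properties.
\begin{enumerate}
\item $X$ has a rational point and geometric Picard number $18$.
\item There is a transcendental class of order $p$ in $\Br X$ that obstructs weak approximation.
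\end{enumerate}
\end{Theorem}

\begin{Theorem}
\label{thm:cong}
Let $p = 19$ or $23$. There are infinitely many pairs $(j,j')$, with $j+j'$ and $jj'$ rational, that are the $j$-invariants of geometrically non-isogenous $p$-congruent elliptic curves over $\Q(j)$.
\end{Theorem}

\subsection{The surfaces $W(19)$ and $W(23)$}

Let $p \ge 11$ be a prime and $\eps = \pm 1$. We consider triples $(E,E',\pm\phi)$, where $\phi : E[p] \to E'[p]$ is an isomorphism raising the Weil pairing to the power $\eps$. Their coarse moduli space is a surface over $\Q$. We compactify it to a normal surface $Z(p,\eps)$, finite over $\PP^1 \times \PP^1$ via the $j$-invariants $(j,j')$. Let $W(p,\eps)$ be its quotient by the involution
\[ \sigma : (E,E',\pm\phi) \mapsto (E',E,\pm\phi^{-1}). \]
We omit $\eps$ when it is $1$. The curve $j = \infty$ on $Z(p,\eps)$ is geometrically a copy of $X_1(p)$. It maps birationally to a curve $V \subset W(p,\eps)$. We call a point of $V$ {\em ordinary} if only one of $j$ and $j'$ is infinite there.

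\begin{Theorem}
\label{thm:W}
(i) The surface $W(19)$ is birational over $\Q$ to an elliptic surface over $\PP^1$ whose generic fibre has positive rank over $\Q(t)$. In particular its rational points are Zariski dense.

(ii) The surface $W(23)$ is birational over $\Q$ to a quintic surface in $\PP^3$ with only rational double points. There is a curve on $W(23)$, birational over $\Q$ to $\PP^1$, that passes through an ordinary point of $V$.
\end{Theorem}

\begin{Remark}
For $p \le 19$ the rational points used to prove Theorem~\ref{thm:main} are Zariski dense in the moduli space. Since $W(23)$ is of general type, the Bombieri--Lang conjecture predicts that its rational points are not dense. We do not know whether any prime $p>23$ occurs in question~(i).
\end{Remark}

\section{From rational points to Brauer classes}
\label{sec:br}

\begin{Definition}
Let $\ell \ne p$ be a prime. A rational point on $W(p,\eps)$ is {\em unbalanced at $\ell$} if $j,j' \notin \{0,1728,\infty\}$, and exactly one of $j$ and $j'$ is integral at some place of $\Qbar$ above $\ell$.
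\end{Definition}

Potentially good reduction is an isogeny invariant. So at an unbalanced point the two elliptic curves are not geometrically isogenous.

\begin{Proposition}
\label{prop:K3}
Suppose $(E,E',\pm\phi)$ gives a rational point on $W(p,\eps)$ that is unbalanced at $\ell$. Then $E$ and $E'$ have $p$-congruent models over $\Q(j)$. Moreover there is a K3 surface $X/\Q$, dominated over $\Qbar$ by $E \times E'$, with properties (i) and (ii) of Theorem~\ref{thm:main}.
\end{Proposition}

The surface $X$ is a form of Inose's surface; see \cite{Sh}. We use it in place of the Kummer surface, since the relevant twist of the latter need not have local points. The description of the Brauer class as a cup product follows \cite{SZ}.

\begin{proof}
{\em Step 1. A twisted Kummer surface.}
Let $L = \Q[z]/((z-j)(z-j'))$. This is an \'etale quadratic algebra, with norm $\Nm$. Let $A$ be the Weil restriction to $\Q$ of an elliptic curve $y^2 = f(x)$ over $L$ with $j$-invariant $z$. Then $\overline{A} = E \times E'$. Our point is rational, and the only automorphisms of $E$ and $E'$ are $\pm 1$. So each element of $\Gal(\Qbar/\Q)$ either preserves the two factors and sends $\phi$ to $\pm \phi$, or exchanges them and sends $\phi$ to $\pm\phi^{-1}$. In particular $\phi$ becomes Galois equivariant over $\Q(j)$ after a quadratic twist of $E'$. This proves the first statement.

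We identify $H^2(\overline{A},\mu_p)$ with the group of alternating forms on $A[p]$ with values in $\mu_p$. Writing $e$ for the Weil pairing, we put
\[ \beta\big((P,P'),(Q,Q')\big) = e(\phi P,Q') \, e(\phi Q,P')^{-1}. \]
The same formula, with the factors exchanged and $\phi^{-1}$ in place of $\phi$, defines $\eps\beta$. Therefore Galois acts on $\beta$ through a quadratic character, say that of $\Q(\sqrt{c})$. As $E$ and $E'$ are not isogenous, the N\'eron--Severi group of $\overline{A}$ is generated by the two factors. So $\beta$ has non-zero image in $\Br \overline{A}$.

The automorphism $(1,-1)$ of $\overline{A}$ sends $\beta$ to $-\beta$. It induces an involution $\iota$ of $\Kum(A)$ that is defined over $\Q$. Let $Y$ be the twist of $\Kum(A)$ by $\iota$ over $\Q(\sqrt{c})$. It has affine equation
\[ y^2 = c \Nm(f(x)), \]
where $x$ is $L$-valued. Since $p$ is odd we may view $\beta$ as a class in $H^2(\overline{Y},\mu_p)$, and this class is Galois invariant.

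{\em Step 2. The surface $X$.}
Put $u = y/f(x)$ and $t = u^2/c$. These satisfy $\Nm(u) = c$ and $\Nm(t) = 1$. These equations define conics $B_c$ and $B_1 \cong \PP^1$, and $u \mapsto t$ is a double cover $B_c \to B_1$. The surface $Y$ is birational to the pull-back to $B_c$ of the pencil of plane cubics
\[ f'(x') = t f(x) \]
over $B_1$, where the dashes denote conjugation in $L$. Let $J \to B_1$ be the Jacobian of this pencil. Let $X \to B_1$ be the minimal elliptic surface that is the quadratic twist of $J$ by $B_c \to B_1$. The zero section supplies rational points on $X$. A plane cubic has a map of degree $9$ to its Jacobian, and $J$ and $X$ agree over $B_c$. So there is a rational map $h : Y \dashrightarrow X$ of degree $18$, defined over $\Q$.

Over $\Qbar$ the base points of the pencil give sections. Hence $\overline{X}$ is birational to the quotient of $\overline{Y}$ by the product of $\iota$ and fibrewise negation. Each of these acts as $-1$ on the regular $2$-form, so their product is a symplectic involution. It follows that $X$ is a K3 surface with the same geometric Picard number as $Y$, namely $18$.

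We have $H^1(\overline{X},\mu_p) = 0$ and $H^3(\Q,\mu_p)=0$. By the Hochschild--Serre spectral sequence, the invariant class $h_*\beta$ therefore lifts to $H^2(X,\mu_p)$. Let $\alpha \in (\Br X)[p]$ be the image of such a lift. The map $h^* : (\Br \overline{X})[p] \to (\Br \overline{Y})[p]$ is injective, since $h_*h^* = 18$. Both groups have order $p^4$, so it is bijective, and $h^*h_* = 18$ as well. Thus $h^*\alpha$ and $18\beta$ have the same image in $\Br \overline{Y}$. In particular $\alpha$ is transcendental.

{\em Step 3. Evaluation at $\ell$.}
Since $j$ and $j'$ have different valuations, they both lie in $\Q_\ell$. Say $j$ is not integral. A simultaneous quadratic twist does not change the Kummer surface. So over $\Q_\ell$ we may write $Y = \Kum(A_1)$ with $A_1 = E_1 \times E_2$, where $E_1$ is a Tate curve and $\phi : E_1[p] \to E_2[p]$ is Galois equivariant.

Let $\tau_i \in H^1(E_i,E_i[p])$ be the class of multiplication by $p$, viewed as a torsor. Let $\gamma \in \Br A_1$ be the cup product $\phi_*\tau_1 \cup \tau_2$. By the K\"unneth formula its image in $\Br \overline{A}_1$ is that of $\pm\beta$. If $\alpha_1$ is the pull-back of $\alpha$ to $A_1$, then $\alpha_1 \mp 18\gamma$ is therefore algebraic. It is also killed by $p$ and fixed by $[-1]$. However $[-1]$ acts as $-1$ on $H^1(\Q_\ell,\Pic \overline{A}_1) = H^1(\Q_\ell,\Pic^0 \overline{A}_1)$. So $\alpha_1 \mp 18\gamma$ is constant.

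It remains to show that
\[ \gamma(P,Q) = \phi_*\delta_1(P) \cup \delta_2(Q) \]
is not constant on $A_1(\Q_\ell)$, where $\delta_1$ and $\delta_2$ are the Kummer maps. Inertia acts on $E_1[p]$ through a $p$-group, and on $E_2[p]$ through a group of order dividing $24$. It therefore acts trivially on both, and $E_2$ has good reduction. The image of $\delta_2$ is then the subgroup of unramified classes, which is its own annihilator under local duality. Let $P \in E_1(\Q_\ell)$ be the image of $\ell$ under the Tate parametrisation. Then $\delta_1(P)$ is ramified, and so $\gamma(P,Q) \ne 0$ for some $Q$. On the other hand $\gamma(0,Q)=0$.

Since evaluation is locally constant, we may move these two points into the open set where $A_1 \dashrightarrow X$ is defined. So $\alpha$ takes at least two values on $X(\Q_\ell)$. As $X$ has a rational point, $\alpha$ obstructs weak approximation.
\end{proof}

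\begin{Lemma}
\label{lem:unb}
Let $C \subset W(p,\eps)$ be a curve over $\Q$, other than $V$, of geometric genus at most $1$ and with infinitely many rational points. Suppose $C$ passes through an ordinary point of $V$. Then for any $\ell_0$, infinitely many rational points on $C$ are unbalanced at some prime $\ell > \ell_0$.
\end{Lemma}

\begin{proof}
The curves on which $j$ or $j'$ is $0$ or $1728$ are quotients of $X(p)$ by groups of order at most $3$. They have genus greater than $1$, and so meet $C$ in a finite set.

Put $s = j+j'$ and $n = jj'$. Let $x_0$ be a point on the normalisation of $C$ above the ordinary point. Then $1/s$ vanishes at $x_0$ and $n/s$ is regular there. So for all but finitely many $\ell$, a rational point that is congruent to a conjugate of $x_0$ at a place above $\ell$ satisfies $v_\ell(s)<0$ and $v_\ell(n) \ge v_\ell(s)$. The Newton polygon of $z^2 - sz+n$ then shows that exactly one root is integral.

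In genus $0$ we obtain such points by choosing a large prime $\ell$ that splits completely in $\Q(x_0)$. In genus $1$ we apply Siegel's theorem on $S$-integral points to the complement of the conjugates of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cong}, assuming Theorem~\ref{thm:W}]
We first find a curve as in Lemma~\ref{lem:unb}. For $p=23$ it is given by Theorem~\ref{thm:W}(ii).

The surfaces $W(11,-1)$ and $W(13)$ are birational over $\Q$ to $\PP^2$, by \cite[Theorem~21]{Ku} and \cite[Theorem~2.4 and Section~6]{F13}. The curve $V$ has positive genus, so it appears on every smooth projective model. A general line then has the required properties.

By \cite{F17}, the surface $W(17)$ is birational over $\Q$ to the elliptic surface
\[ y^2 + (t+1)(t-2)xy + t^3y = x^3 - x^2. \]
The section $(0,0)$ has infinite order, since at $t=2$ its fourth multiple has $x = -63/64$. So for $p=17$, and by Theorem~\ref{thm:W}(i) also for $p=19$, we have an elliptic fibration with infinitely many fibres of positive rank. The curve $V$ has genus $5$ or $7$, and so is not contained in a fibre. All but finitely many fibres therefore meet it at an ordinary point.

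Lemma~\ref{lem:unb} and Proposition~\ref{prop:K3} now give Theorem~\ref{thm:cong}, and K3 surfaces $X$ as in Theorem~\ref{thm:main} with $\ell$ arbitrarily large. On an open subgroup of $\Gal(\Qbar/\Q)$, the transcendental part of $H^2(\overline{X},\Q_p)$ is isomorphic to $H^1(E,\Q_p) \otimes H^1(E',\Q_p)$. So inertia at $\ell$ acts with infinite image. For a given surface over $\Qbar$ this happens for only finitely many $\ell$. We therefore obtain infinitely many isomorphism classes over $\Qbar$.
\end{proof}

\section{Curves on $W(p)$}
\label{sec:curves}

From now on $p = 19$ or $23$, and $G = \PSL_2(\Z/p\Z)$. Over $\C$ the surface $Z = Z(p)$ is the quotient of $X(p) \times X(p)$ by the diagonal action of $G$; see \cite{KS}. Its singularities are cyclic quotient singularities of order $2$, $3$ and $p$. Let $\Zt$ be its minimal resolution, and let $R \subset \Zt$ be the union of the curves fixed pointwise by $\sigma$. Let $\Wt$ be the minimal resolution of $\Zt/\sigma$, and $K$ its canonical class. The only singularities of $\Zt/\sigma$ are nodes, coming from the isolated fixed points of $\sigma$.

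Suppose $(x,y) \in X(p) \times X(p)$ has trivial stabiliser, and its image in $Z$ is fixed by $\sigma$. Then $(y,x) = (gx,gy)$ for some $g \in G$, and necessarily $g^2=1$. The graph of $g$ maps into $R$. We conclude that
\begin{equation}
\label{onR}
\text{every fixed point of $\sigma$ with trivial stabiliser lies on $R$.}
\end{equation}

\subsection{The geometric genus}

\begin{Lemma}
\label{lem:pg}
We have $h^0(K) = 2$ if $p=19$, and $h^0(K) = 4$ if $p=23$.
\end{Lemma}

\begin{proof}
The regular $2$-forms on $\Wt$ are the $G$-invariants in the exterior square of $H^0(X(p),\Omega^1)$. If $\chi$ is the character of the latter space, then
\[ h^0(K) = \frac{1}{2|G|} \sum_{g \in G} \big(\chi(g)^2 - \chi(g^2)\big). \]
The values of $\chi$ are classical, and follow from the Eichler trace formula. We have $\chi(g) = 1$ unless $g$ has order $1$, $2$, $3$ or $p$. The elements contributing to the sum are as follows.
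\[ \begin{array}{c|cccccc}
\text{order} & 1 & 2 & 3 & 4 & 6 & p \\ \hline
\text{number, $p=19$} & 1 & 171 & 380 & 0 & 0 & 360 \\
\chi & 196 & -4 & -2 & & & (-7 \pm \sqrt{-19})/2 \\ \hline
\text{number, $p=23$} & 1 & 253 & 506 & 506 & 506 & 528 \\
\chi & 375 & -5 & -3 & 1 & 1 & (-9 \pm 3\sqrt{-23})/2
\end{array} \]
The sums are $13680$ and $48576$, and the groups have orders $3420$ and $6072$.
\end{proof}

\subsection{The cusps}
\label{sec:cusps}

Using the standard bases for the $p$-torsion of two Tate curves, we identify the points of $Z$ above $(\infty,\infty)$ with the double cosets $U \backslash G/U$, where $U$ is the upper unipotent subgroup. The involution $\sigma$ acts by inversion. Galois acts by conjugation by the diagonal matrix with entries the cyclotomic character and~$1$.

There are $(p-1)/2$ double cosets whose lower left entry is non-zero, and they are classified by that entry up to sign. We call the corresponding points the {\em smooth cusps}. They have trivial stabiliser, are fixed by $\sigma$, and form a single Galois orbit.

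The remaining points are quotient singularities of type $\frac{1}{p}(1,q)$, one for each quadratic residue $q$ with $0<q<p$. We recall their resolution. Consider the lattice $\{(a,b) \in \Z^2 : b \equiv qa \bmod p\}$, and the convex hull of its non-zero points in the first quadrant. Let
\[ e_0 = (0,p), \quad e_1 = (1,q), \quad \ldots, \quad e_{r+1} = (p,0) \]
be the lattice points on the compact part of the boundary. They correspond to a chain of curves, along which $j$ and $j'$ have poles of orders given by the two coordinates. The ends of the chain are the curves $j'=\infty$ and $j=\infty$. For $1 \le i \le r$ the $i$th curve is smooth and rational, with self-intersection $-b_i$, where $e_{i-1}+e_{i+1} = b_ie_i$. Suppose a branch through the singular point has pole orders $(a,b) = \lambda e_i + \mu e_{i+1}$ with $\lambda,\mu \ge 0$. Then it meets these two curves with multiplicities $\lambda$ and $\mu$. We call $\lambda+\mu$ the {\em length} of $(a,b)$.

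The involution $\sigma$ exchanges the chains for $q$ and $q^{-1}$. Since $-1$ is not a square mod $p$, these are different unless $q=1$. We write $E_{a,b} = E_{b,a}$ for the curve on $\Wt$ coming from the exceptional curve labelled $(a,b)$. It is defined over $\Q$, being determined by its pole orders. For $q \ne 1$ the chain maps isomorphically to $\Wt$, with the same self-intersections. We need the following chains.
\[ \begin{array}{cc|l|l}
p & q & e_1, \ldots, e_r & b_1, \ldots, b_r \\ \hline
19 & 7 & (1,7),(3,2),(11,1) & 3,4,2 \\
19 & 9 & (1,9),(3,8),(5,7), \ldots, (17,1) & 3,2,2,2,2,2,2,2,2 \\
23 & 2 & (1,2),(12,1) & 12,2 \\
23 & 4 & (1,4),(6,1) & 6,4 \\
23 & 9 & (1,9),(3,4),(8,3),(13,2),(18,1) & 3,3,2,2,2 \\
23 & 13 & (1,13),(2,3),(9,2),(16,1) & 2,5,2,2
\end{array} \]
We continue to write $V$ for its strict transform on $\Wt$. It meets each $E_{1,q}$ transversally at a point $c_q$, which we call a {\em corner}. Every point of $V$ is a corner, a smooth cusp, or ordinary.

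\subsection{Modular curves}

Let $m \ge 5$ be a quadratic residue mod $p$. A cyclic isogeny of degree $m$, divided by a square root of $m$ mod $p$, respects the Weil pairing on $p$-torsion. This defines a map from $X_0(m)$ to $\Zt$, birational onto its image $\Gamma_m$. The involution $\sigma$ acts on $\Gamma_m$ as the Fricke involution $w_m$. Let $F_m$ be the corresponding curve on $\Wt$. It is defined over $\Q$.

Let $\psi$ be the index of $\Gamma_0(m)$, and $\nu$ its number of elliptic points of order $3$. The involution $w_m$ has $f$ non-cuspidal fixed points, where $f = h(-4m)+h(-m)$ if $m \equiv 3 \bmod 4$, and $f=h(-4m)$ otherwise. For each factorisation $m = dd'$, with $g = \gcd(d,d')$, there are $\varphi(g)$ cusps with pole orders $(d/g,d'/g)$. These orders are prime to $p$. So the cusps map to singular points of $Z$, and the ratio of the pole orders determines which one. Let $2\Lambda$ be the sum of the lengths of all the cusps, and put
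\[ k_m = (\psi-\nu)/6 - f/2 - \Lambda. \]

\begin{Lemma}
\label{lem:KF}
We have $K \cdot F_m \le k_m$ and $F_m^2 \ge -2-k_m$.
\end{Lemma}

\begin{proof}
The form $\Delta(\tau_1)\Delta(\tau_2)(d\tau_1 \wedge d\tau_2)^{6}$ is a rational section of $6K_{\Zt}$. It has order $a+b-6$ along the curve labelled $(a,b)$, including $(p,0)$ and $(0,p)$. It has order $-2$ along the exceptional curve above each singularity of type $\frac13(1,1)$. It has no other zeros or poles. Each elliptic point of order $3$ on $X_0(m)$ maps to a singularity of this type, and the sum of $a+b$ over the cusps is $2\psi$. Therefore
\[ K_{\Zt} \cdot \Gamma_m \le (\psi - \nu)/3 - 2\Lambda. \]
The $f$ fixed points of $w_m$ have $j \ne 0,1728$. By~\eqref{onR} we get $R \cdot \Gamma_m \ge f$. The resolution of a node is crepant, so $2K \cdot F_m = (K_{\Zt}-R) \cdot \Gamma_m$. This proves the first inequality. The second follows by adjunction.
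\end{proof}

The values we need are in Table~\ref{tab:F}. We list the cusps with $a<b$, and half of those with $a=b$. Each is written in terms of the $e_i$, with $v = (0,p)$. So $\Lambda$ is the sum of the lengths of the listed vectors, and $F_m \cdot V$ is the coefficient of $v$. For $(a,b) \ne (1,1)$, the curve $F_m$ meets $E_{a,b}$ precisely when $(a,b)$ or $(b,a)$ appears in its row. It passes through the corner $c_q$ when $m>p$ and $m \equiv q \bmod p$.

\begin{table}[ht]
\caption{Modular curves on $W(19)$ and $W(23)$}
\label{tab:F}
$\begin{array}{cc|ccc|l|r}
p & m & \psi & \nu & f & \text{cusps} & k_m \\ \hline
19 & 9 & 12 & 0 & 2 & (1,9),\ (1,1) & -1 \\
 & 17 & 18 & 0 & 4 & (1,17) & 0 \\
 & 24 & 48 & 0 & 4 & (1,5)+v,\ (1,6),\ (2,3),\ (3,8) & 1 \\
 & 25 & 30 & 0 & 2 & (1,6)+v,\ (1,1),\ (1,1) & 0 \\
 & 35 & 48 & 0 & 8 & (1,16)+v,\ (5,7) & 1 \\
 & 47 & 48 & 0 & 10 & (1,9)+2v & 0 \\ \hline
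23 & 12 & 24 & 0 & 2 & (1,12),\ (1,3),\ (3,4) & 0 \\
 & 13 & 14 & 2 & 2 & (1,13) & 0 \\
 & 16 & 24 & 0 & 2 & (1,16),\ (1,4),\ (1,1) & 0 \\
 & 18 & 36 & 0 & 2 & (1,18),\ (2,9),\ (1,2),\ (1,2) & 1 \\
 & 24 & 48 & 0 & 4 & (1,1)+v,\ (1,6),\ (2,3),\ (3,8) & 1 \\
 & 25 & 30 & 0 & 2 & (1,2)+v,\ (1,1),\ (1,1) & 0 \\
 & 26 & 42 & 0 & 6 & (1,3)+v,\ (2,13) & 1 \\
 & 27 & 36 & 0 & 4 & (1,4)+v,\ (1,3),\ (1,3) & 0 \\
 & 29 & 30 & 0 & 6 & (1,6)+v & 0 \\
 & 31 & 32 & 2 & 6 & (1,8)+v & 0 \\
 & 32 & 48 & 0 & 4 & (1,9)+v,\ (1,8),\ (1,2),\ (1,2) & 1 \\
 & 35 & 48 & 0 & 8 & (1,12)+v,\ (1,6)+(4,1) & 0 \\
 & 39 & 56 & 2 & 8 & (1,16)+v,\ (1,12)+(2,1) & 1 \\
 & 41 & 42 & 0 & 8 & (1,18)+v & 1 \\
 & 47 & 48 & 0 & 10 & (1,1)+2v & 0 \\
 & 59 & 60 & 0 & 12 & (1,13)+2v & 1 \\
 & 71 & 72 & 0 & 14 & (1,2)+3v & 1
\end{array}$
\end{table}

We also need some intersections away from the cusps.

\begin{Lemma}
\label{lem:CM}
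(i) If $p=19$ then $F_{25}$ meets $F_{47}$, and there is a smooth rational $(-2)$-curve $N$ meeting $F_{17}$ and $F_{25}$.

(ii) If $p=23$ then $F_m$ meets $F_n$ for
\[ (m,n) = (16,71),\ (29,32),\ (18,59),\ (27,41),\ (25,59),\ (27,71),\ (31,47). \]
There are distinct smooth rational $(-2)$-curves $N_1$ and $N_2$, such that $N_1$ meets $F_{13}$ and $F_{41}$, and $N_2$ meets $F_{25}$, $F_{26}$ and $F_{29}$.
\end{Lemma}

\begin{proof}
Let $E$ have complex multiplication by $\Z[\theta]$. If $x$ and $y$ are coprime and $x+y\theta$ has norm $m$, then this endomorphism gives a point on $X_0(m)$. Its image in $Z$ depends only on $(x:y)$ mod $p$. In each of the following rows the pairs $(x,y)$ are proportional mod $p$.
\[ \begin{array}{c|c|l|l}
p & \theta & (x,y) & \text{norms} \\ \hline
19 & \sqrt{-1} & (4,1),(3,-4) & 17,25 \\
 & (1+\sqrt{-11})/2 & (-2,3),(5,2) & 25,47 \\ \hline
23 & \sqrt{-1} & (3,2),(4,-5) & 13,41 \\
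 & & (3,4),(5,-1),(2,-5) & 25,26,29 \\
 & (1+\sqrt{-7})/2 & (1,-3),(7,2) & 16,71 \\
 & & (1,-4),(6,-1) & 29,32 \\
 & \sqrt{-2} & (4,-1),(3,5) & 18,59 \\
 & & (5,-1),(3,4) & 27,41 \\
 & (1+\sqrt{-11})/2 & (-2,3),(7,1) & 25,59 \\
 & & (3,2),(4,-5) & 27,71 \\
 & & (1,3),(7,-2) & 31,47
\end{array} \]
If $\theta \ne \sqrt{-1}$ then the common point has trivial stabiliser. By~\eqref{onR} it is not an isolated fixed point of $\sigma$, and so the curves still meet on $\Wt$.

If $\theta = \sqrt{-1}$ then the common point is a node of $Z$. It is fixed by $\sigma$ only if $p$ divides $xy(x^2-y^2)$, which is not so in our cases. Its exceptional curve therefore maps isomorphically to a $(-2)$-curve on $\Wt$. Finally $N_1 \ne N_2$, since $23$ divides neither the real nor the imaginary part of $(3+2\theta)(3 \pm 4\theta)$.
\end{proof}

These results give upper bounds for intersection numbers with $K$, and lower bounds for the intersection numbers of our curves with each other. Bounds in these directions are all we shall need. For any of the curves $C$ above we write $k(C)$ for the upper bound on $K \cdot C$. Thus $k(F_m) = k_m$, and $k(C) = -2-C^2$ for the smooth rational curves.

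By Lemma~\ref{lem:pg} the surface $\Wt$ has a unique minimal model $S$. We write $K = P+\Xi$, where $P$ is the pull-back of $K_S$. Then $P$ is nef, and $\Xi$ is an effective divisor supported on exactly the curves contracted by $\Wt \to S$.

\section{The surface $W(19)$}
\label{sec:19}

\begin{proof}[Proof of Theorem~\ref{thm:W}(i)]
Each of the thirteen curves
\[ E_{1,9},\ E_{3,8},\ E_{5,7},\ E_{7,6},\ E_{9,5},\ E_{11,4},\ E_{13,3},\ E_{15,2},\ E_{17,1},\ F_{17},\ N,\ F_{25},\ F_{47} \]
meets the next, and the last meets the first. They all have $k=0$, except that $k(E_{1,9})=1$. The curve $F_9$ has $k=-1$ and meets $E_{1,9}$. Let $\Phi$ be the sum of these fourteen curves. Then $\Phi \cdot C \ge 0$ for each component $C$, so $\Phi$ is nef. Moreover $K \cdot \Phi \le 0$.

It follows that $P \cdot \Phi = \Xi \cdot \Phi = 0$. Since $h^0(P)=2$, the class $P$ is not numerically trivial. The Hodge index theorem then shows that $P$ and $\Phi$ are proportional, and that $P^2 = \Phi^2 = 0$. So $\Wt$ has Kodaira dimension $1$, and $\Phi$ is the support of a fibre of its elliptic fibration. All the inequalities we used must be equalities. Thus $F_9$ is a $(-1)$-curve, and contracting it leaves a cycle of thirteen $(-2)$-curves.

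The curves $F_{24}$ and $F_{35}$ meet $\Phi$ and are not contained in it, so they are horizontal. Every effective canonical divisor is vertical, and the moving part of the pencil $|K|$ is a sum of fibres. Since $k_{24}=k_{35}=1$, this moving part is a single fibre, and both curves are sections. The fibration is therefore the canonical map $\Wt \to \PP^1$. The fibration and both sections are defined over $\Q$.

The two sections meet the adjacent components $E_{3,8}$ and $E_{5,7}$ of a fibre of type $I_{13}$. If their difference had finite order, then this order would be divisible by $13$. The fibration is not isotrivial, so we would obtain a non-constant map from $\PP^1$ to $X_1(13)$. This is impossible, as $X_1(13)$ has genus $2$. The generic fibre therefore has positive rank, and density follows by the specialisation theorem.
\end{proof}

\section{The surface $W(23)$}
\label{sec:23}

We repeatedly use the following observation. Let $T \le H$ be effective divisors and $C$ an irreducible curve. Then
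\begin{equation}
\label{force}
T \cdot C > H \cdot C \quad \Longrightarrow \quad T + C \le H.
\end{equation}

\subsection{A quintic model}

We define divisors, each supported on a chain of curves with $k=0$, by
\begin{align*}
D_1 &= E_{3,8}+2E_{2,13}+2E_{1,18}, & D_4 &= E_{1,13}+F_{13}+N_1, \\
D_2 &= E_{2,9}+E_{1,16}+F_{16}, & D_5 &= F_{29}+2N_2+2F_{25}, \\
D_3 &= F_{27}.
\end{align*}
They are joined by five curves with $k=1$, as follows.
\[ \begin{array}{c|l}
\text{curve} & \text{meets} \\ \hline
F_{18} & E_{1,18},\ E_{2,9},\ F_{59} \\
F_{41} & E_{1,18},\ F_{27},\ N_1 \\
F_{71} & F_{16},\ F_{27},\ F_{25} \\
F_{26} & E_{2,13},\ N_2 \\
F_{59} & E_{1,13},\ F_{25},\ F_{18}
\end{array} \]
Here $F_{71}$ meets $F_{25}$ at the corner $c_2$. The other entries come from Table~\ref{tab:F} and Lemma~\ref{lem:CM}. We put
\[ D = D_1 + \ldots + D_5 + F_{18}+F_{41}+F_{71}+F_{26}+F_{59}. \]

\begin{Lemma}
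\label{lem:D}
The divisor $D$ belongs to $|P|$, and $D^2=5$. It is the only member of $|P|$ containing $E_{1,18}$, $E_{1,16}$ and $F_{27}$. Its components are smooth rational curves with $D \cdot C = k(C)$, and they meet only as indicated.
\end{Lemma}

\begin{proof}
The listed intersections give $D \cdot C \ge k(C)$ for each component $C$. So $D$ is nef, and
\begin{equation}
\label{five}
D^2 \ge 5 \ge K \cdot D \ge P \cdot D.
\end{equation}
It is at most one linear condition for a canonical divisor to contain a curve with $K \cdot C \le 0$. Since $h^0(K)=4$, there is some $H \in |K|$ containing the three curves in the statement. Starting from their sum, we use~\eqref{force} to add in turn
\[ E_{2,13},\ E_{3,8},\ E_{2,9},\ F_{16},\ F_{18},\ F_{41},\ F_{71},\ N_1,\ F_{13},\ E_{1,13},\ F_{25},\ N_2,\ F_{29},\ F_{26},\ F_{59}, \]
and then second copies of $E_{1,18}$, $E_{2,13}$, $F_{25}$ and $N_2$. Thus $D \le H$.

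Write $H = H_0+\Xi$ with $H_0 \in |P|$. Write $D-H_0 = A-B$, where $A$ and $B$ are effective with no common component. Then $A \le \Xi$, and so $A^2 \ge (A-B) \cdot A = D \cdot A \ge 0$. The intersection form on the components of $\Xi$ is negative definite, so $A=0$. Hence $H_0 = D+B$ and $P^2 \ge P \cdot D \ge D^2$.

It follows that equality holds throughout~\eqref{five}, and so in every bound used to derive it. The Hodge index theorem gives $P^2 \le 5$. Therefore $P^2=5$, and $P$ and $D$ are numerically equivalent. So $B=0$ and $H_0 = D$. This applies to any choice of $H$, which proves uniqueness.
\end{proof}

\begin{Lemma}
\label{lem:quintic}
The system $|D|$ defines a birational morphism $\pi$ from $\Wt$ onto a quintic surface $\Sigma \subset \PP^3$. The singularities of $\Sigma$ are rational double points, and $S$ is its minimal resolution.
\end{Lemma}

\begin{proof}
Any base point lies on $D$. The bundle $\mathcal{O}(D)$ is trivial on the support of each $D_i$, and has degree $1$ on the other five components. By the uniqueness in Lemma~\ref{lem:D}, the chains $D_1$, $D_2$, $D_3$ impose independent conditions on $|D|$. So they contain no base points, and they map to non-collinear points $y_1,y_2,y_3$.

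If one of the five components meets two chains that are free of base points and have distinct images, then it too is free of base points, and it maps isomorphically onto a line. This applies to $F_{18}$, $F_{41}$ and $F_{71}$, which map to the lines $y_1y_2$, $y_1y_3$ and $y_2y_3$. It follows that $D_4$ and $D_5$ contain no base points. They map to points $y_4 \in y_1y_3$ and $y_5 \in y_2y_3$, different from the vertices of the triangle. So $y_5 \ne y_1$ and $y_5 \ne y_4$, and the same argument applies to $F_{26}$ and $F_{59}$.

Thus $\pi$ is a morphism. Since $D^2=5$ is prime and the image is not a plane, $\pi$ is birational onto a quintic. A general member of $|D|$ is a smooth curve of genus $6$, mapping birationally to a plane quintic. That plane quintic must then be smooth. So $\Sigma$ has isolated singularities and is normal. Finally $K_\Sigma = \mathcal{O}(1)$ pulls back to $K_S$, which gives the last statement.
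\end{proof}

\begin{Lemma}
\label{lem:V}
We have $D \cdot V = 15$, and $V$ is disjoint from $\Xi$.
\end{Lemma}

\begin{proof}
By Section~\ref{sec:cusps} and Table~\ref{tab:F}, the divisors $D_1, \ldots, D_5$ contribute $2$, $1$, $1$, $1$, $3$ to $D \cdot V$. The curves $F_{18}, F_{41}, F_{71}, F_{26}, F_{59}$ contribute $0$, $1$, $3$, $1$, $2$. The total is $15$.

Let $V_1 \subset \Zt$ be the curve $j=\infty$. It is a copy of $X_1(23)$, of genus $12$. In the fibre of $j$ it has multiplicity $23$, and it meets one curve of multiplicity $q$ for each quadratic residue $q$. These residues sum to $92$, so $V_1^2=-4$ and $K_{\Zt} \cdot V_1 = 26$. By~\eqref{onR} the $11$ smooth cusps lie on $R$. Therefore $K \cdot V = (K_{\Zt}-R) \cdot V_1 \le 15$, and so $\Xi \cdot V = 0$.
\end{proof}

\subsection{A second plane section}

Since $K = D+\Xi$, every irreducible curve $C$ satisfies $D \cdot C \le \max(0,K \cdot C)$. In particular $D \cdot E_{1,12}=0$. We also have $D \cdot E_{1,9}=0$, since no component of $D$ meets $E_{1,9}$. The curves $E_{3,4}$ and $F_{39}$ do meet $D$, so $D \cdot E_{3,4} = D \cdot F_{39} = 1$.

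There is a divisor $H \in |D|$, defined over $\Q$, containing $E_{1,18}$, $E_{1,16}$ and $E_{1,12}$. Starting from their sum, we use~\eqref{force} to add in turn
\[ E_{2,13},\ E_{3,8},\ E_{2,9},\ F_{16},\ F_{12},\ F_{35},\ E_{3,4},\ F_{18},\ F_{39},\ E_{1,9}, \]
and then second copies of $E_{1,16}$, $E_{2,9}$, $E_{1,12}$ and $F_{12}$. So $H = T+Q$, where $Q$ is effective and defined over $\Q$, and
\begin{align*}
T = {} & E_{3,4}+F_{18}+F_{39}+E_{1,9} + (E_{3,8}+E_{2,13}+E_{1,18}) \\
& + (2E_{2,9}+2E_{1,16}+F_{16}) + (2F_{12}+2E_{1,12}+F_{35}).
\end{align*}
The first three curves map to lines and the rest are contracted by $\pi$. Hence $D \cdot Q=2$. The curve we want will be a component of $Q$.

\begin{Lemma}
\label{lem:Q}
(i) We have $Q \cdot V=7$, and $Q$ meets $V$ only at ordinary points.

(ii) The plane section $\pi_*H$ is reduced. It consists of three lines and a conic, or of five lines. Each component is defined over $\Q$.
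\end{Lemma}

\begin{proof}
Consider the curves in the following paths, in which consecutive curves meet.
\begin{align*}
& F_{27},\ F_{41},\ E_{1,18},\ E_{2,13},\ E_{3,8},\ F_{24},\ F_{47},\ F_{31}; && E_{3,8},\ E_{3,4}; \\
& F_{27},\ F_{71},\ F_{16},\ E_{1,16},\ F_{39},\ E_{1,12},\ F_{35}; && E_{2,13},\ F_{26}; \\
& F_{41},\ N_1,\ F_{13},\ E_{1,13},\ F_{59},\ F_{25},\ N_2,\ F_{29},\ F_{32}.
\end{align*}
Here $F_{24}$ meets $F_{47}$ at the corner $c_1$. The union of these curves is connected. Each of them satisfies $T \cdot C \ge k(C)$, and hence $Q \cdot C \le 0$. So each is either a component of $Q$ or disjoint from $Q$. Now $F_{27}$ is not a component of $H$. Indeed, otherwise Lemma~\ref{lem:D} would give $H=D$, whereas $E_{1,12}$ is not a component of $D$. By connectedness, $Q$ is disjoint from all the curves listed.

(i) We have $T \cdot V = 8$, with contributions $1,1,1,2,2,1$ from $F_{39}$, $E_{1,9}$, $E_{1,18}$, $2E_{1,16}$, $2E_{1,12}$ and $F_{35}$. By Lemma~\ref{lem:V} we get $Q \cdot V=7$. The curve $V$ is not a component of $Q$, since $D \cdot V > 2$. The corners $c_q$, for $q = 1,2,3,4,6,8,9,12,13,16,18$, lie respectively on
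\[ F_{24},\ F_{25},\ F_{26},\ F_{27},\ F_{29},\ F_{31},\ F_{32},\ E_{1,12},\ E_{1,13},\ E_{1,16},\ E_{1,18}. \]
So $Q$ contains no corner. The smooth cusps form a Galois orbit of size $11>7$, so $Q$ contains none of these either.

(ii) None of $E_{3,4}$, $F_{39}$, $F_{18}$ and $E_{2,9}$ is a component of $Q$, as each meets a curve in our list. In particular the three lines coming from $T$ occur in $H$ with multiplicity $1$. The only components of $D$ missing from the list are $F_{18}$ and $E_{2,9}$. So
\[ 2 = Q \cdot D = Q \cdot F_{18} + Q \cdot E_{2,9}. \]
Since $T \cdot F_{18} \ge 0$ and $T \cdot E_{2,9} \ge -1$, each term on the right is at most $1$. Therefore $Q \cdot F_{18}=1$. So a unique component $Q_0$ of $Q$ meets $F_{18}$. It has multiplicity $1$, is defined over $\Q$, and satisfies $D \cdot Q_0 \ge 1$. Either it maps to a conic, or it maps to a line and just one other component of $Q$ maps to a line. Since $\Sigma$ is normal, $\pi$ is an isomorphism above the complement of a finite set. This proves (ii).
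\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}(ii)]
The first statement is Lemma~\ref{lem:quintic}. Since $Q \cdot V$ is odd, there is a geometric component $C$ of $Q$ such that both $C \cdot V$ and the number of Galois conjugates of $C$ are odd. We claim that $C$ is geometrically rational and defined over $\Q$. If $C$ is not contracted by $\pi$ then this follows from Lemma~\ref{lem:Q}(ii).

Suppose that $C$ is contracted to a point $y$. By Lemma~\ref{lem:V} it is not a component of $\Xi$. So it maps birationally to a $(-2)$-curve on $S$, and $y$ is a rational double point of $\Sigma$. The plane section $\pi_*H$ is then singular at $y$. By Lemma~\ref{lem:Q}(ii), the point $y$ lies on a line and on another line or conic, both defined over $\Q$. So $y$ has at most two conjugates. Their number divides the number of conjugates of $C$, and hence $y$ is defined over $\Q$.

Galois now acts on the Dynkin diagram of $y$. The only possible orbit of odd size greater than $1$ is the set of three ends in a diagram of type $D_4$. In that case we take a component of $\pi_*H$ through $y$. It is smooth, so its strict transform on $S$ has intersection number $1$ with the fundamental cycle. It therefore meets exactly one of the three ends, and that end is fixed by Galois. This proves our claim.

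The normalisation of $C$ is thus a curve of genus $0$ over $\Q$, on which $V$ cuts out a divisor of odd degree. It is therefore isomorphic to $\PP^1$. By Lemma~\ref{lem:Q}(i) the curve $C$ meets $V$ at an ordinary point. The map $\Wt \to W(23)$ is an isomorphism near such a point, and so the image of $C$ is the required curve.
\end{proof}

\end{document}
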